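\documentclass{elsarticle}

\usepackage{booktabs}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\begin{frontmatter}

\title{On the existence of triple systems\\over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hanani, an ordinary triple system exists whenever its parameters satisfy the integrality conditions.
In this article, the same question is investigated for $2$-$(v,3,\lambda)_q$ designs, where, as in Hanani's theorem, blocks may be repeated.
The integrality conditions are shown to be sufficient for every $\lambda$ if $v\equiv 2\bmod 6$ and $v\geq 14$, and also if $v\equiv 0\bmod 6$, $v\geq 12$ and $q\geq 7$.
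For all $v\geq 17$ they are sufficient as soon as $\lambda\geq(q^2+q)^2$, and in the binary case as soon as $\lambda\geq 24$.
The main tool is a construction which adds three dimensions to a design and keeps its index.
For $q\geq 7$, it gives designs of index $q+1$ for all multiples $v\geq 9$ of $3$.
In dimension $7$ we reach the index $q^2+q$.
The existence of a $q$-analog of the Fano plane is not decided.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sect:introduction}
Designs over finite fields have been studied intensively since subspace codes were proposed for network coding \cite{KK08}.
Their existence problem is unsolved even for triple systems, that is, for the parameters $2$-$(v,3,\lambda)_q$.
The best known instance is the $q$-analog of the Fano plane, with $v=7$ and $\lambda=1$, which is open for every $q$ \cite{Kur26}.
Braun, Kiermaier and Naki\'c \cite{BKN16} showed that a binary example has at most four automorphisms, and this bound was lowered to two in \cite{KKW18}.
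So the usual method of prescribing a large group has its limits, and other ways to construct triple systems are needed.

For ordinary triple systems, Hanani \cite{Han61} proved that all admissible parameters are realizable.
In this paper we prove a substantial part of the $q$-analog of his theorem.
Throughout, a design may have repeated blocks.
The next two results will be proven in Section~\ref{sect:triple}.

\begin{theorem}\label{thm:main}
An admissible parameter set $2$-$(v,3,\lambda)_q$ is realizable in each of the following cases.
\begin{enumerate}[(a)]
\item $v\geq 11$ and $v\equiv 2\bmod 3$.
\item $v\geq 12$, $v\equiv 0\bmod 6$ and $q\geq 7$.
\item $v\geq 17$ and $\lambda\geq(q^2+q)^2$.
\item $q=2$, $v\geq 11$ and $\lambda\geq 24$.
\end{enumerate}
\end{theorem}

For odd $v$, part (a) is due to Thomas and Suzuki \cite{Tho87,Suz90,Suz92}.
Together with their result, Theorem~\ref{thm:main} solves the existence problem for $q\geq 7$ and $v\geq 11$ completely in three of the six residue classes of $v$ modulo $6$.
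It rests on the following designs of small index.

\begin{theorem}\label{thm:small}
A $2$-$(v,3,\lambda)_q$ design exists in each of the following cases.
\begin{enumerate}[(a)]
\item $\lambda=q+1$, $q\geq 7$, $v\geq 9$ and $v\equiv 0\bmod 3$.
\item $\lambda=q^2+q$, and either $v=7$, or $q\geq 3$, $v\geq 7$ and $v\equiv 0,1\bmod 3$.
\item $\lambda=(q+1)(q^2+q+1)$, $v$ is even, and $v=14$ or $v\geq 18$.
\item $q=2$, $\lambda\geq 12$ is divisible by $3$, $v\geq 12$ and $v\equiv 0,1\bmod 3$.
\end{enumerate}
\end{theorem}

The closest earlier work is the series of Thomas and Suzuki.
It consists of simple designs of index $q^2+q+1$ for all $v\geq 7$ coprime to $6$, and it was extended to all odd $v$ for $q=2$ in \cite{BN19}.
In the series of Itoh \cite{Ito98} and in the halvings of \cite{BKKL17}, the index grows with the dimension.
The sporadic results, found by computer, are surveyed in \cite{BKW18}.
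Among them is a $2$-$(13,3,1)_2$ design \cite{BEOVW16}, which we use in the binary case.

There are also two asymptotic results.
Ray-Chaudhuri and Singhi \cite{RS89} realize admissible parameters, with repeated blocks, if $\lambda$ is large in terms of $v$ and $q$.
Keevash, Sah and Sawhney \cite{KSS} realize them by simple designs, for given $q$ and $\lambda$, if $v$ exceeds an unspecified bound depending on $q$.
In contrast, the dimensions in our theorems are small and do not depend on $q$, and the indices do not depend on $v$.
We stress two limitations: our designs are not simple in general, and we obtain no new design of index $1$.

Theorem~\ref{thm:small} is derived from the following recursive construction, which is the subject of Section~\ref{sect:extension}.

\begin{theorem}\label{thm:extension}
Every $2$-$(m,3,\lambda)_q$ design is contained in a $2$-$(m+3,3,\lambda)_q$ design, provided that one of the following conditions holds.
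\begin{enumerate}[(a)]
\item $\lambda=q+1$, $q\geq 7$, and $m=9$ or $m\geq 11$.
\item $\lambda=q^2+q$, $q\geq 3$ and $m\geq 6$.
\item $\lambda=(q+1)(q^2+q+1)$, $q\geq 3$, and $m=11$ or $m\geq 14$.
\item $q=2$, $\lambda\geq 12$ is divisible by $3$, and $m\geq 9$.
\end{enumerate}
\end{theorem}

Two known tools enter the proof.
One is the view of lifted rank-metric codes as transversal designs \cite{KK08,ES13}.
The other is the exchange of the two families of planes on a Klein quadric.
This is a minimal subspace trade \cite{Kro17}, and rearrangements of this kind were used by Honold and Kiermaier \cite{HK16} to enlarge lifted codes.

\section{Preliminaries}
\subsection{Designs}
Unless stated otherwise, vector spaces are over $\F_q$.
Subspaces of dimension $1$, $2$, $3$ and $4$ are called \emph{points}, \emph{lines}, \emph{planes} and \emph{solids}.
Two subspaces are \emph{disjoint} if their intersection is zero.
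We write $[n]=(q^n-1)/(q-1)$, and $\Tr$ denotes the trace from an extension field to $\F_q$.

\begin{definition}
A $2$-$(v,3,\lambda)_q$ \emph{design} is a multiset of planes (\emph{blocks}) of a $v$-dimensional vector space such that each line lies in exactly $\lambda$ blocks.
The number $\lambda$ is its \emph{index}.
The design is \emph{simple} if no block is repeated.
\end{definition}

The sum of two designs on the same space is a design, and the indices add up.

\subsection{Admissibility and realizability}
The parameters $2$-$(v,3,\lambda)_q$ are \emph{realizable} if a design exists.
They are \emph{admissible} if $\lambda[v-1]/[2]$ and $\lambda[v][v-1]/([3][2])$ are integers, which is necessary for realizability.
Since $\gcd([a],[b])=[\gcd(a,b)]$, they are admissible if and only if $\lambda$ is a multiple of the following number:
\begin{equation}\label{eq:admissible}
\begin{array}{c|cccc}
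v\bmod 6 & 1,3 & 0,4 & 5 & 2\\
\hline
\text{least index} & 1 & [2] & [3] & [2][3]
\end{array}
\end{equation}

\subsection{Rank-metric codes}
A subspace $\C$ of $\Hom(W,S)$ will be called an \emph{exact code} if the restriction $\C\to\Hom(\ell,S)$ is bijective for every line $\ell$ of $W$.
The direct sum of exact codes in $\Hom(W,S)$ and $\Hom(W,S')$ is an exact code in $\Hom(W,S\oplus S')$.
For $\dim W=3$, a subspace of dimension $2\dim S$ without elements of rank one is an exact code.

\begin{lemma}\label{lem:codes}
Let $2\leq\dim W\leq\dim S=n$.
\begin{enumerate}[(a)]
\item There is an exact code in $\Hom(W,S)$ with an $n$-dimensional subspace $\Psi$ such that the evaluation $\Psi\to S$ at any $x\neq 0$ is bijective.
\item There is a set of complements of $S$ in $W\oplus S$ such that each line disjoint from $S$ lies in exactly one of them.
\item Let $\dim W=3$, let $E$ be a plane of $S$, and let $\langle\cdot,\cdot\rangle$ be a non-degenerate pairing of $E$ and $W$.
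Then some exact code in $\Hom(W,S)$ contains
\[
A=\{h\in\Hom(W,E) : \langle h(x),x\rangle=0\text{ for all }x\in W\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $S$ with $\F_{q^n}$ and $W$ with a subspace of it.
We use the Gabidulin code \cite{Del78,Gab85}, which consists of the maps $x\mapsto ax+bx^q$ with $a,b\in\F_{q^n}$.
A nonzero map of this form has at most $q$ zeros, so the code is exact.
For (a), let $\Psi$ be given by $b=0$.
For (b), take the graphs of the codewords.

In (c), $A$ consists of the maps $x\mapsto\beta(y\wedge x)$ with $y\in W$, for a suitable isomorphism $\beta:\bigwedge^2W\to E$.
The Gabidulin code contains the corresponding maps for the injection $y\wedge x\mapsto y^qx-yx^q$.
An automorphism of $S$ carries this injection to $\beta$.
\end{proof}

\subsection{Scattered subspaces}
An $\F_q$-subspace of $\F_{q^n}^r$ is \emph{scattered} if it meets each one-dimensional $\F_{q^n}$-subspace in $\F_q$-dimension at most $1$.
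We need two published facts.
If $r,n\geq 2$ and $rn$ is even, then a scattered subspace of dimension $rn/2$ exists for every $q$ \cite{BGMP18,CMPZ17}.
Such a subspace meets each $\F_{q^n}$-hyperplane in dimension $rn/2-n$ or $rn/2-n+1$ \cite{BL00}.

\section{Extending a design by three dimensions}
\label{sect:extension}
In this section we prove Theorem~\ref{thm:extension}.
Let $V=W\oplus U$ with $\dim W=3$ and $\dim U=m\geq 3$.
We fix a chain of subspaces $U_3<U_4<\dots<U_m=U$ with $\dim U_j=j$.

A line $L$ of $V$ is \emph{free} if it is disjoint from $U$.
It is \emph{of type $(P,X)$} if it meets $U$ in the point $P$ and projects onto the point $X$ of $W$.

\begin{definition}
A \emph{cover} of $W\oplus U$ of \emph{cost} $c$ and \emph{weight} $\omega$ is a multiset of planes, each meeting $U$ in at most a point, such that each free line lies in exactly $c$ of them and each line of type $(P,X)$ lies in exactly $\omega(P,X)$ of them.
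\end{definition}

For a set $M$ of points of $U$, \emph{weight $w$ on $M$} means that $\omega(P,X)=w$ for $P\in M$ and $\omega(P,X)=0$ otherwise.
Costs and weights add up when covers are added.
The graphs of an exact code, or of one of its cosets, form a \emph{plain cover}, of cost $1$ and weight $0$.
So the cost of a cover can be raised at will.

A cover of cost $\lambda$ and constant weight $\lambda$, added to a design of index $\lambda$ on $U$, is a design of index $\lambda$ on $V$.
Hence it suffices to find a cover of constant weight $\lambda$ and cost at most $\lambda$.
We treat the points in $U\setminus U_{m-3}$, in $U_{m-3}\setminus U_3$ and in $U_3$ separately.

\subsection{Cells}
\begin{lemma}\label{lem:chart}
Let $m\geq 4$, and for each line $\ell$ of $W$ let $Z_\ell$ be a hyperplane of $U$.
Then there is a cover of cost $1$ and weight
\[
\omega(P,X)=\#\{\ell : X\leq\ell,\ P\not\leq Z_\ell\}.
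\]
In particular, for each hyperplane $Z$ of $U$ there is a cover of cost $1$ and weight $q+1$ on $U\setminus Z$.
\end{lemma}

\begin{proof}
The subspace $Z_\ell$ has codimension $3$ in $\ell\oplus U$.
For each $\ell$, take the complements of $Z_\ell$ in $\ell\oplus U$ given by Lemma~\ref{lem:codes}(b).
They are planes meeting $U$ in a point.
A free line lies in $\ell\oplus U$ for exactly one $\ell$, and it is disjoint from $Z_\ell$.
A line of type $(P,X)$ lies in $\ell\oplus U$ if and only if $X\leq\ell$, and it is disjoint from $Z_\ell$ if and only if $P\not\leq Z_\ell$.
\end{proof}

For $C\leq U$ and $f\in\Hom(W,U/C)$, the subspace
\[
V(C,f)=\{x+u : x\in W,\ u\in U,\ u+C=f(x)\}
\]
is called a \emph{cell}.
A lift of $f$ to $U$ identifies it with $W\oplus C$, and this identification preserves free lines and types.
So a cell can be \emph{filled} with a copy of any cover of $W\oplus C$.
If $f$ runs through an exact code, then each free line of $V$ lies in exactly one of the cells $V(C,f)$.

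\begin{lemma}\label{lem:nest}
Let $C\leq U$ with $\dim C\geq 3$ and $\dim U/C\geq 3$.
Let $\B_1,\dots,\B_s$ with $s\leq q^3$ be covers of $W\oplus C$, all of cost $c$, with weights $\omega_1,\dots,\omega_s$.
Then $V$ has a cover of cost $c$ whose weight is $\omega_1+\dots+\omega_s$ for $P\leq C$ and zero otherwise.
\end{lemma}

\begin{proof}
Take an exact code in $\Hom(W,U/C)$ and a subspace $\Psi$ as in Lemma~\ref{lem:codes}(a).
Choose $s$ distinct cosets of $\Psi$ in the code.
Fill the cells of the $i$-th coset with $\B_i$, and all other cells of the code with $c$ plain covers.
Each free line is then covered $c$ times.
The line spanned by $P\leq C$ and $x+u$, where $x\neq 0$, lies in $V(C,f)$ if and only if $f(x)=u+C$.
This happens for exactly one $f$ in each coset.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $m\geq 6$ and $1\leq\mu<q^3$.
Suppose that at most $q^3$ covers of $W\oplus U_3$ are given, all of cost $c\geq 1$, and let $\omega$ be the sum of their weights.
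Then $V$ has a cover of cost $c+2$ whose weight is $\omega$ for $P$ in $U_3$, is $\mu(q+1)$ for $P$ in $U_{m-3}\setminus U_3$, and is zero otherwise.
\end{lemma}

\begin{proof}
For $3\leq j\leq m-3$, let $\omega_j$ be the weight $\mu(q+1)$ on the union of the sets $U_i\setminus U_{i-1}$ with $4\leq i\leq j$ and $i\equiv j\bmod 3$.
If $3\mid j$, add $\omega$ to $\omega_j$ and put $c_j=c$.
Otherwise put $c_j=1$.
We claim that for $j+3\leq n\leq m$, the space $W\oplus U_n$ has a cover of cost $c_j$ and weight $\omega_j$.

For $j=3$, this is Lemma~\ref{lem:nest}.
For $j\geq 4$, take $\mu$ copies of a cover of $W\oplus U_j$ of weight $q+1$ on $U_j\setminus U_{j-1}$ from Lemma~\ref{lem:chart}, each with its cost raised to $c_j$.
If $j\geq 6$, take also a cover of $W\oplus U_j$ of weight $\omega_{j-3}$, which exists by induction.
Lemma~\ref{lem:nest}, applied to these at most $q^3$ covers, proves the claim.

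Now add the covers for $n=m$ and $j=m-3,m-4,m-5$, using a plain cover if $j<3$.
\end{proof}

Lemma~\ref{lem:nest} does not apply to subspaces of codimension $1$ or $2$.
To reach them, we use a family of cells in which $C$ varies.

\begin{lemma}\label{lem:top}
For $m\geq 8$, there are covers of the following kinds.
\begin{enumerate}[(a)]
\item Cost $3$ and weight $q+1$ on $U\setminus U_{m-3}$.
\item Cost $[3]$ and weight $q^2(q+1)$ on $U\setminus U_{m-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $j\in\{m-2,m-1,m\}$.
It suffices to find a cover of cost $1$ and weight $q+1$ on $U_j\setminus U_{j-1}$.
Put $Z=U_{m-5}$, and choose a hyperplane $H$ of $U$ with $H\cap U_j=U_{j-1}$.
In $V/Z$, the subspace $H/Z$ has dimension and codimension $4$.
By Lemma~\ref{lem:codes}(b), there is a set of solids complementary to $H/Z$ which contains each line disjoint from $H/Z$ exactly once.

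Each of these solids meets $U/Z$ in a point.
So its preimage in $V$ is a cell $V(C,f)$, where $Z$ is a hyperplane of $C$ and $C\not\leq H$.
Each free line lies in exactly one of these cells.
Fill $V(C,f)$ with a cover of cost $1$ and weight $q+1$ on $C\setminus Z$ if $C\leq U_j$, and with a plain cover otherwise.

For the cells of the first kind, $C\setminus Z$ lies in $U_j\setminus U_{j-1}$.
Conversely, let $L$ be a line of type $(P,X)$ with $P$ in $U_j\setminus U_{j-1}$.
Its image in $V/Z$ is a line disjoint from $H/Z$.
Hence $L$ lies in exactly one cell, and this cell has $C=P+Z\leq U_j$.
So $L$ is covered $q+1$ times.

For (b), add the covers of Lemma~\ref{lem:chart} for all $[3]$ hyperplanes $Z$ containing $U_{m-3}$.
\end{proof}

\subsection{The Klein quadric}
It remains to treat the points of the plane $E=U_3$.
A \emph{pairing} is a non-degenerate bilinear map $\pi=\langle\cdot,\cdot\rangle:E\times W\to\F_q$.
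We put $\omega_\pi(P,X)=1$ if $P\leq E$ and $\langle P,X\rangle=0$, and $\omega_\pi(P,X)=0$ otherwise.
Identifying $E$ and $W$ with $\F_{q^3}$, the pairings $\Tr(cex)$, where $c$ runs through representatives of $\F_{q^3}^\times/\F_q^\times$, show:
\begin{equation}\label{eq:pairings}
\text{there are $[3]$ pairings whose $\omega_\pi$ add up to the weight $q+1$ on $E$.}
\end{equation}

For a pairing and a quadratic form $Q$ on $W$, consider the quadric of all $x+e\in W\oplus E$ with $\langle e,x\rangle=Q(x)$.
Let $\mathcal{G}(Q)$ be the set of its planes disjoint from $E$, and let $\mathcal{L}(Q)$ be the set of its planes meeting $E$ in exactly one point.
The planes in $\mathcal{G}(Q)$ are the graphs of the maps $h:W\to E$ with $\langle h(x),x\rangle=Q(x)$.
These maps form a coset of the space $A$ in Lemma~\ref{lem:codes}(c).

\begin{lemma}\label{lem:klein}
Each free line on the quadric lies in exactly one plane of $\mathcal{G}(Q)$ and in exactly one plane of $\mathcal{L}(Q)$.
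The line spanned by $P\leq E$ and $x+e$, where $x\neq 0$, lies in exactly one plane of $\mathcal{L}(Q)$ if $\langle P,x\rangle=0$ and $\langle e,x\rangle=Q(x)$, and in none otherwise.
\end{lemma}

\begin{proof}
A free line on the quadric which projects onto $\ell\leq W$ corresponds to a bilinear form $b$ on $\ell\times W$ with $b(x,x)=Q(x)$ on $\ell$.
This form has a unique extension to $W\times W$ with diagonal $Q$, which gives the statement on $\mathcal{G}(Q)$.

A plane of $\mathcal{L}(Q)$ which projects onto $\ell$ meets $E$ in the point $P$ with $\langle P,\ell\rangle=0$.
As $E/P$ is dual to $\ell$, these planes correspond to the bilinear forms on $\ell\times\ell$ with diagonal $Q|_\ell$.
A free line on the quadric prescribes such a form.
A line spanned by $P$ and $x+e$ lies on the quadric if and only if the two stated conditions hold.
In this case it prescribes $\ell$ and the row $b(x,\cdot)=\langle e,\cdot\rangle$, and these determine the form.
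\end{proof}

So $\mathcal{G}(Q)$ may be replaced by $\mathcal{L}(Q)$ without changing the number of planes through any free line.

\begin{lemma}\label{lem:pencil}
\begin{enumerate}[(a)]
\item There is a two-dimensional space $\mathcal{Q}$ of quadratic forms on $W$ without a common zero in $W\setminus\{0\}$.
\item For each pairing $\pi$, the space $W\oplus E$ has a cover of cost $q$ and weight $q\,\omega_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\F_q^3$, let $\xi$ be of degree $4$ over $\F_q$, and put $p=(1,\xi,\xi^2)$.
Let $\mathcal{Q}$ consist of the quadratic forms vanishing at $p$.
It is spanned by $x_0x_2-x_1^2$ and a form $Q'$ for which $Q'(1,T,T^2)$ is the minimal polynomial of $\xi$.
This proves (a).

Use $\pi$ to identify $\Hom(W,E)$ with the bilinear forms on $W$.
For a two-dimensional $\F_q$-subspace $\Gamma$ of $\F_{q^4}$, the space
\[
\mathcal{S}=\{b : \Tr(c\,b(p,p))=0\text{ for all }c\in\Gamma\}
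\]
has dimension $7$ and contains all forms whose diagonal is in $\mathcal{Q}$.
We choose $\Gamma$ such that $\mathcal{S}\to\Hom(\ell,E)$ is surjective for each line $\ell$.

If surjectivity fails for $\ell=\ker\alpha$, then there is a nonzero $c\in\Gamma$ with $\Tr(c\,\alpha(p)\alpha'(p))=0$ for all $\alpha'\in W^*$.
Let $\theta$ span the orthogonal complement of $\langle 1,\xi,\xi^2\rangle$ under the trace form.
Then $\theta/c$ is a multiple of $\alpha(p)$, so $\Tr(\theta^2/c)=0$.
Now for $\theta'\in\F_{q^4}$, the product of $\Tr(\theta'/(s+t\xi))$ and the norm of $s+t\xi$ is a binary cubic form in $s,t$ over $\F_q$.
It depends linearly on $\theta'$, and the substitution $(s,t)=(-\xi,1)$ shows that it determines $\theta'$.
So it is irreducible for a suitable $\theta'$.
Then $\Gamma=(\theta^2/\theta')\langle 1,\xi\rangle$ has the required property.

The graphs of the elements of $\mathcal{S}$ cover each free line $q$ times.
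Replace $\mathcal{G}(Q)$ by $\mathcal{L}(Q)$ for all $Q\in\mathcal{Q}$.
For given $x\neq 0$ and $e$, exactly $q$ forms in $\mathcal{Q}$ satisfy $Q(x)=\langle e,x\rangle$.
So the weight is $q\,\omega_\pi$ by Lemma~\ref{lem:klein}.
\end{proof}

\subsection{Transversal systems}
The factor $q$ in Lemma~\ref{lem:pencil} cannot be removed by using a single quadratic form, since every conic has a rational point.
We remove it with the help of a complement $U'$ of $E$ in $U$.

\begin{definition}
Let $U'=U^0\oplus U^+$, and let $\C$ be an exact code in $\Hom(W,U^+)$.
A \emph{transversal system} for $U'$ is a vector space $\Phi$ of pairs $(Q,g)$, where $Q$ is a quadratic form on $W$ and $g\in\Hom(W,U')$, with the following properties.
\begin{enumerate}[(i)]
\item For each $x\neq 0$, the map $(Q,g)\mapsto(Q(x),g(x))$ is a bijection $\Phi\to\F_q\times U'$.
\item The map sending $(Q,g)$ to the $U^+$-component $g^+$ of $g$ is an injection $\Phi\to\C$.
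\end{enumerate}
Its \emph{defect} is $\dim\C-\dim\Phi$.
\end{definition}

\begin{lemma}\label{lem:bottom}
Suppose that $U'$ has a transversal system of defect $d$, and let $\pi_1,\dots,\pi_s$ be pairings with $s\leq q^d$.
Then $V$ has a cover of cost $1$ and weight $\omega_{\pi_1}+\dots+\omega_{\pi_s}$.
\end{lemma}

\begin{proof}
Put $C=E\oplus U^0$.
The cells $V(C,f)$ with $f\in\C$ contain each free line once.
Choose $g_1,\dots,g_s\in\C$ in distinct cosets of the image of $\Phi$.
For each $i$ and each $(Q,g)\in\Phi$, form $\mathcal{G}(Q)$ and $\mathcal{L}(Q)$ with respect to $\pi_i$, and move them into $V(C,g^++g_i)$ by the map
\[
x+e\mapsto x+g(x)+g_i(x)+e.
\]
By (ii), no cell is used twice.
By Lemma~\ref{lem:codes}(c), the cell can be filled with a plain cover containing the image of $\mathcal{G}(Q)$.
Replace this image by that of $\mathcal{L}(Q)$.
Fill the unused cells with plain covers.

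Each free line is covered once.
Consider the line spanned by $P\leq E$ and $x+e+u$, where $x\neq 0$, $e\in E$ and $u\in U'$.
By Lemma~\ref{lem:klein}, it is covered by the planes belonging to $i$ and $(Q,g)$ if and only if
\[
\pi_i(P,x)=0,\qquad Q(x)=\pi_i(e,x),\qquad g(x)=u-g_i(x),
\]
and then exactly once.
By (i), the last two equations have exactly one solution in $\Phi$.
\end{proof}

\begin{lemma}\label{lem:systems}
Let $n=\dim U'$.
A transversal system of defect at least $d$ exists in each of the following cases.
\begin{enumerate}[(a)]
\item $q=2$, $n\geq 6$ and $d=5$.
\item $q$ is arbitrary, $n=8$ or $n\geq 11$, and $d=3$.
\item $q\geq 7$, $n=6$ or $n\geq 9$, and $d=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\geq 3$, adding the code and the subspace $\Psi$ of Lemma~\ref{lem:codes}(a) as direct summands increases both $n$ and the defect by $k$.
So it suffices to treat $(n,d)=(3,2)$ in (a), $(8,3)$ in (b) and $(6,5)$ in (c).
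In each case we give a space $\Phi$ of dimension $n+1$, so that (i) follows from injectivity.

\medskip\noindent(a)
Let $W=U'=U^+=\F_8$ and take the Gabidulin code.
Let $\Phi$ consist of the pairs $Q(x)=\Tr(ax^2x^4)$, $g(x)=ax+tx^2$ with $a\in\F_8$ and $t\in\F_2$.
If $g(x)=0$ for some $x\neq 0$, then $a=tx$ and $Q(x)=t\Tr(1)=t$.
This gives (i), and (ii) is clear.

\medskip\noindent(b)
Let $W=\F_{q^3}$ and $z(x)=x^{q+q^2}$.
For $s\neq 0$, the quadratic form $\Tr(s\,z(x))$ is irreducible, as it equals $sx_1x_2+s^qx_2x_0+s^{q^2}x_0x_1$ in the coordinates $x_i=x^{q^i}$.
Hence the bilinear forms whose diagonal is $\Tr(s\,z(x))$ for some $s\in\F_{q^3}$ form a six-dimensional space without elements of rank one.
This is an exact code $\C_0$ in $\Hom(W,W^*)$.
Put $U^+=W^*\oplus W^*$, $\C=\C_0\oplus\C_0$ and $U^0=\F_{q^2}$.
Fix $\delta\in\F_{q^2}\setminus\F_q$.
By Lemma~\ref{lem:pencil}(a), there is an $\F_q$-bilinear map $B:W\times W\to\F_{q^2}$ with $B(x,x)\neq 0$ for all $x\neq 0$.

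Let $e_1,e_2,e_3$ be a basis of $\F_{q^3}$, and put $Q_i^t(x)=\Tr(e_it\,z(x))$.
The triples $(t,b_2,b_3)$, where $t\in\F_{q^3}$ and $b_i$ is a bilinear form with diagonal $Q_i^t$, form a space of dimension $9$.
For $t=0$ we have $b_i=\det(w_i,\cdot,\cdot)$ with $w_i\in W$, and we put
\[
g^0(x)=B(w_2,x)+\delta B(w_3,x).
\]
Extend $g^0$ to a linear function of all triples.
Let $\Phi$ consist of the pairs $(Q_1^t,g)$ with $g(x)=(g^0(x),b_2(x,\cdot),b_3(x,\cdot))$.
Since $b_2$ determines $t$, property (ii) holds, and the defect is $12-9=3$.

Suppose that a pair vanishes at $x\neq 0$.
Then $Q_i^t(x)=0$ for $i=1,2,3$, so $t=0$.
Now $b_i(x,\cdot)=0$ gives $w_i=\kappa_ix$ with $\kappa_i\in\F_q$, and $0=g^0(x)=(\kappa_2+\delta\kappa_3)B(x,x)$.
So the triple is zero.

\medskip\noindent(c)
Let $W$ be the space of polynomials of degree at most $2$ in $\F_q[T]$.
We work in the projective plane of $W$ over the algebraic closure, and \emph{rational} means defined over $\F_q$.
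Let $L_a$ be the linear form $x\mapsto x(a)$.
Any three of these forms are independent.
Choose $\xi$ of degree $5$ and $\eta$ of degree $3$ over $\F_q$.
Let $N_5$ and $N_3$ be the products of the conjugates of $L_\xi$ and of $L_\eta$.
Both are rational, and $R=N_3N_5$ has no rational zero.

Let $\mathcal{Y}$ be the set of the $15$ intersection points of the six lines given by $L_0$ and the conjugates of $L_\xi$.
Each of these lines contains five points of $\mathcal{Y}$, so no nonzero quartic vanishes on $\mathcal{Y}$.
Thus $\mathcal{Y}$ imposes independent conditions on quartics, and hence on quintics.
So the space $\mathcal{V}$ of quintics vanishing on $\mathcal{Y}$ has dimension $6$, and it contains $N_5$.
No point of $\mathcal{Y}$ is rational or a zero of $N_3$.
In particular, no nonzero element of $\mathcal{V}$ is divisible by a conjugate of $L_\eta$.

Put $p_t=(T-\eta)(T-t)$, which is a zero of $L_\eta$.
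We claim that there are $t,t'\in\F_{q^3}$ such that
\begin{itemize}
\item the three conjugates of $p_t$ are linearly independent, and so are those of $p_{t'}$;
\item no nonzero element of $\mathcal{V}$ vanishes on the set $\mathcal{Z}$ of these six vectors.
\end{itemize}
Regard the conjugates of $t$ and $t'$ as six independent variables.
The conditions say that two $3\times 3$ determinants and one $6\times 6$ determinant do not vanish.
The first two are nonzero polynomials, since general points on three distinct lines are not collinear.
So is the third: the six points can be chosen one after another, each reducing the dimension of the remaining subspace of $\mathcal{V}$, because no nonzero element of $\mathcal{V}$ vanishes on one of the three lines.
The product of the determinants has degree at most $6<q$ in each variable.
Substituting $t^{q^i}$ and $t'^{q^i}$ therefore gives a nonzero polynomial of degree less than $q^3$ in each of $t$ and $t'$.
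This proves the claim.

Let $(G_p)_{p\in\mathcal{Z}}$ be the basis of $\mathcal{V}$ dual to the evaluations at $\mathcal{Z}$.
The $21$ points of $\mathcal{Y}\cup\mathcal{Z}$ impose independent conditions on quintics, hence on sextics.
So the rational sextics vanishing on them form an $\F_q$-space $J$ with a basis $F_1,\dots,F_7$.
For every linear form $\alpha$ with $\alpha(p)=0$, the sextic $\alpha G_p$ vanishes on $\mathcal{Y}\cup\mathcal{Z}$.
Since $R=\sum_pN_5(p)N_3G_p$ and $N_3(p)=0$, it follows that
\[
R=Q_1F_1+\dots+Q_7F_7
\]
with quadratic forms $Q_k$.
This is a rational system of linear equations, so the $Q_k$ can be chosen rational.

For $x\in W\setminus\{0\}$ and $p\in\mathcal{Z}$, put $D_{p,x}=\det(p,x,\cdot)\,G_p$.
These six sextics vanish on $\mathcal{Y}\cup\mathcal{Z}$ and at $x$.
They are linearly independent.
Indeed, let $\alpha,\alpha'$ be a basis of the linear forms vanishing at $x$.
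A nontrivial relation would give $\alpha G=\alpha'G'$ with $G,G'\in\mathcal{V}$ not both zero.
Then $G=\alpha'H$ and $G'=\alpha H$ with a nonzero quartic $H$ vanishing on $\mathcal{Y}$, which is impossible.
As $R(x)\neq 0$, the evaluation $\varepsilon_x$ at $x$ is nonzero on $J$.
So the $D_{p,x}$ span its kernel over the algebraic closure.

Put $U'=U^+=\F_{q^3}^2$.
For $\varphi\in J^*$, extended linearly to the algebraic closure, define
\[
Q_\varphi=\sum_k\varphi(F_k)Q_k,\qquad
g_\varphi(x)=\bigl(\varphi(D_{p_t,x}),\varphi(D_{p_{t'},x})\bigr),
\]
and let $\Phi$ be the space of these pairs.
If $g_\varphi(x)=0$, then by conjugation $\varphi$ annihilates all six $D_{p,x}$.
Hence $\varphi=c\,\varepsilon_x$ and $Q_\varphi(x)=cR(x)$.
This proves (i).

If $g_\varphi=0$, then $\varphi=c\,\varepsilon_x$ annihilates all $\alpha G_p$ with $\alpha(p)=0$.
Some $G_p$ is nonzero at $x$, because $N_5(x)\neq 0$, and so $c=0$.
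Finally, the linear maps $W\to\F_{q^3}$ whose $\F_{q^3}$-linear extension vanishes at $p_t$ form a space of dimension $6$.
It has no element of rank one, as the conjugates of $p_t$ are independent, so it is an exact code.
The direct sum $\C$ of this code and the one for $p_{t'}$ contains all $g_\varphi$.
This proves (ii), with defect $12-7=5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extension}}
In each case we give a cover of constant weight $\lambda=\mu(q+1)$.
The costs are listed in Table~\ref{tbl:costs}, and the total never exceeds $\lambda$.
In cases (a), (c) and (d), the points of $U_{m-3}\setminus U_3$ are handled at cost $3$ by Lemma~\ref{lem:middle}, applied to a plain cover.
For the points of $U_3$ we then use $\mu$ copies of the pairings in \eqref{eq:pairings}, together with Lemmas~\ref{lem:bottom} and~\ref{lem:systems} for $n=m-3$.

\begin{table}[t]
\caption{Costs of the covers}
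\label{tbl:costs}
\centering\small
\begin{tabular}{cccccc}
\toprule
case & $\lambda$ & $U\setminus U_{m-3}$ & $U_{m-3}\setminus U_3$ & $U_3$ & total\\
\midrule
(a) & $q+1$ & $3$ & $3$ & $1$ & $7$\\
(b) & $q^2+q$ & $2q+1$ & \multicolumn{2}{c}{$q+2$} & $3q+3$\\
(c) & $(q+1)[3]$ & $[3]+3(q+1)$ & $3$ & $[3]$ & $2[3]+3q+6$\\
(d) & $12+3r$ & $7+3r$ & $3$ & $2$ & $12+3r$\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent(a)
Here $\mu=1$.
For $U\setminus U_{m-3}$, use Lemma~\ref{lem:top}(a).
For $U_3$, one cover suffices, since the defect is at least $3$ and $[3]\leq q^3$.

\medskip\noindent(b)
Here $\mu=q$.
Lemma~\ref{lem:middle}, applied to the covers of Lemma~\ref{lem:pencil} for the pairings in \eqref{eq:pairings}, gives weight $q(q+1)$ on $U_{m-3}$ at cost $q+2$.

Put $Z=U_{m-3}$, and let $\pi$ be a pairing of $U/Z$ and $W$.
For a point $P\not\leq Z$ of $U$, write $\bar P=(P+Z)/Z$.
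Take the cover of $W\oplus U/Z$ from Lemma~\ref{lem:pencil}.
In the preimage of each of its planes, take the complements of $Z$ given by Lemma~\ref{lem:codes}(b).
This is a cover of $V$ of cost $q$, whose weight is $q\,\omega_\pi(\bar P,X)$ for $P\not\leq Z$ and zero otherwise.

For a line $\ell$ of $W$, let $\bar P_\ell$ be the point of $U/Z$ orthogonal to $\ell$.
Apply Lemma~\ref{lem:chart} $q+1$ times, in such a way that for each $\ell$, the hyperplane $Z_\ell$ runs through the preimages of the lines through $\bar P_\ell$.
A point $P\not\leq Z$ lies outside exactly $q$ of these hyperplanes if $\bar P\neq\bar P_\ell$, and in all of them otherwise.
So the sum of these covers has weight $q(q+1)-q\,\omega_\pi(\bar P,X)$ for $P\not\leq Z$, and zero otherwise.
Together with the previous cover, we get weight $q(q+1)$ on $U\setminus Z$ at cost $2q+1$.

\medskip\noindent(c)
Here $\mu=[3]=q^2+(q+1)$.
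For $U\setminus U_{m-3}$, use Lemma~\ref{lem:top}(b) once and Lemma~\ref{lem:top}(a) $q+1$ times.
For $U_3$, use $[3]$ covers with $[3]$ pairings each.
The total is at most $\lambda$, because $3q+6\leq q^3-1$ for $q\geq 3$.

\medskip\noindent(d)
Every $\mu\geq 4$ is a sum of numbers from $\{4,5,6,7\}$.
Since covers can be added, we may assume $\mu=4+r$ with $0\leq r\leq 3$.
For $U\setminus U_{m-3}$, use Lemma~\ref{lem:top}(b) once and Lemma~\ref{lem:top}(a) $r$ times.
The defect is at least $5$, so the $7\mu\leq 49$ pairings for $U_3$ fit into two covers.
\qed

\section{Triple systems over finite fields}
\label{sect:triple}
We now provide the designs from which the recursion starts, and prove Theorems~\ref{thm:small} and~\ref{thm:main}.

\subsection{Dimension $7$}
\begin{lemma}\label{lem:7}
For every $q$ there is a $2$-$(7,3,q^2+q)_q$ design.
\end{lemma}

\begin{proof}
Let $H_0$ be a plane of $\F_{q^4}$, let $E=H_0^*$, and put $V=\F_{q^4}\oplus E$.
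The planes of $\F_{q^4}$ are the subspaces $hH_0$, where $h$ runs through representatives of $\F_{q^4}^\times/\F_q^\times$.
For each of them, take the cover of $hH_0\oplus E$ from Lemma~\ref{lem:pencil} for the pairing $\langle e,x\rangle=e(x/h)$.
Add the plane $E$ with multiplicity $q^2+q$.

A line disjoint from $E$ lies in $q+1$ of the spaces $hH_0\oplus E$, and in each of them it is covered $q$ times.
Now let a line meet $E$ in $P$ and project onto $\langle x\rangle$.
As $hH_0$ runs through the planes containing $x$, the point $\langle x/h\rangle$ runs through the points of $H_0$.
Exactly $q+1$ of these are annihilated by $P$, and each contributes $q$ blocks.
The lines of $E$ lie only in $E$.
\end{proof}

\subsection{Dimension $9$}
\begin{lemma}\label{lem:9}
For every $q$ there is a $2$-$(9,3,q+1)_q$ design.
\end{lemma}

\begin{proof}
Let $V$ be a scattered subspace of $\F_{q^6}^3$ of dimension $9$.
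Each line of $V$ spans an $\F_{q^6}$-hyperplane.
So it lies in exactly one hyperplane section of $V$, and these sections are planes or solids.
Take each section which is a plane $q+1$ times, and take once all planes of each section which is a solid.
\end{proof}

\subsection{Odd dimensions}
The next lemma is the construction of Thomas and Suzuki \cite{Tho87,Suz90,Suz92}.
We include a proof because we also need it for $3\mid v$, where blocks are repeated.
For $q=2$, that case is in \cite{BN19}.

\begin{lemma}\label{lem:odd}
For every $q$ and every odd $v\geq 3$ there is a $2$-$(v,3,[3])_q$ design.
\end{lemma}

\begin{proof}
Let $V=\F_{q^v}$.
Each $y\in V\setminus\F_q$ has degree at least $3$, so $B(a,y)=a\langle 1,y,y^2\rangle$ is a plane for $a\neq 0$.
It is unchanged if $y$ is replaced by $(\alpha y+\beta)/(\gamma y+\delta)$, for an element of $\PGL(2,q)$, and $a$ by an element of $a(\gamma y+\delta)^2\F_q^\times$.
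This divides the pairs $(a,y)$ into classes of size $(q-1)(q^3-q)$.
We take one block for each class.

Let $L=\langle x_1,x_2\rangle$ and $\xi=x_1/x_2$.
The pairs $(a,y)$ with $L\leq B(a,y)$ correspond to the triples $(f,g,y)$, where $f,g\in\F_q[T]$ are linearly independent of degree at most $2$ and $f(y)/g(y)=\xi$.
If $f/g$ has degree $1$ or is inseparable, there is exactly one such $y$.

The other maps $f/g$ fall into classes of equal size under substitutions from $\PGL(2,q)$.
These classes are the separable double covers of the projective line of genus $0$ over $\F_q$, and the quadratic twist is an involution on them.
The point $\xi$ has degree at least $3$, so it is not a branch point.
As $v$ is odd, $\xi$ has two preimages over $\F_{q^v}$ in a cover and none in its twist, or vice versa.
So the average number of solutions $y$ is again $1$.

Hence there are $(q^3-1)(q^3-q)$ triples, and $L$ lies in $[3]$ blocks.
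\end{proof}

\subsection{Proof of Theorems~\ref{thm:small} and~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:small}]
For (a), apply Theorem~\ref{thm:extension}(a) repeatedly to the design of Lemma~\ref{lem:9}.
For (b), apply Theorem~\ref{thm:extension}(b) repeatedly to the design of Lemma~\ref{lem:7} and to $q$ copies of the design of Lemma~\ref{lem:9}.

In (c), the number $m=v-3$ is odd, and $m=11$ or $m\geq 15$.
Take $q+1$ copies of the design of Lemma~\ref{lem:odd} in dimension $m$.
Apply Theorem~\ref{thm:extension}(c) if $q\geq 3$, and Theorem~\ref{thm:extension}(d) if $q=2$.

For (d), apply Theorem~\ref{thm:extension}(d) repeatedly to $\lambda/3$ copies of the design of Lemma~\ref{lem:9} and to $\lambda$ copies of the $2$-$(13,3,1)_2$ design of \cite{BEOVW16}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In cases (a) and (b), the least index in \eqref{eq:admissible} is realized by Lemma~\ref{lem:odd}, Theorem~\ref{thm:small}(c) or Theorem~\ref{thm:small}(a).
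Its multiples are obtained by repetition.
From now on we may assume $v\equiv 0,1\bmod 3$.

In case (d), Theorem~\ref{thm:small}(d) settles all even $v$.
For odd $v$, one of $\lambda$, $\lambda-7$ and $\lambda-14$ is a multiple of $3$ which is at least $12$.
So we can add at most two designs from Lemma~\ref{lem:odd} to a design from Theorem~\ref{thm:small}(d).

In case (c), we may assume $q\geq 3$ by (d).
For coprime positive integers $a$ and $b$, each integer from $(a-1)(b-1)$ on is a non-negative integer combination of $a$ and $b$.
For odd $v$, we apply this to the indices $q^2+q$ and $q^2+q+1$ from Theorem~\ref{thm:small}(b) and Lemma~\ref{lem:odd}.
For even $v$, we have $\lambda=\mu(q+1)$ with $\mu\geq q^2(q+1)$.
So $\mu$ is a non-negative integer combination of $q$ and $[3]$, and parts (b) and (c) of Theorem~\ref{thm:small} apply.
\end{proof}

\section{Conclusion}
If repeated blocks are allowed, the integrality conditions for triple systems over $\F_q$ are sufficient for all $v\geq 17$, with possible exceptions only among the indices below $(q^2+q)^2$.
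For $q\geq 7$, there are no exceptions in half of the residue classes of $v$ modulo $6$.
No computer search is involved, apart from the quoted $2$-$(13,3,1)_2$ design in the binary case.

The next open cases are the index $q+1$ for $v\equiv 1\bmod 3$ and for $q\leq 5$.
For $q\geq 7$, Theorem~\ref{thm:extension}(a) shows that one such design in a dimension $v\geq 13$ settles all larger dimensions in the same class modulo $3$.
It would also be desirable to avoid the repeated blocks.

Finally, a step of three dimensions changes the parity of $v$, so by \eqref{eq:admissible} it requires $q+1\mid\lambda$.
The index $1$, and with it the $q$-analog of the Fano plane, will need a different idea.

\begin{thebibliography}{99}

\bibitem{BGMP18}
D.~Bartoli, M.~Giulietti, G.~Marino, O.~Polverino, Maximum scattered linear sets and complete caps in Galois spaces, Combinatorica 38 (2018) 255--278.

\bibitem{BL00}
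A.~Blokhuis, M.~Lavrauw, Scattered spaces with respect to a spread in $\mathrm{PG}(n,q)$, Geom. Dedicata 81 (2000) 231--243.

\bibitem{BEOVW16}
M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg{\aa}rd, A.~Vardy, A.~Wassermann, Existence of $q$-analogs of Steiner systems, Forum Math. Pi 4 (2016) e7.

\bibitem{BKKL17}
M.~Braun, M.~Kiermaier, A.~Kohnert, R.~Laue, Large sets of subspace designs, J. Combin. Theory Ser. A 147 (2017) 155--185.

\bibitem{BKN16}
M.~Braun, M.~Kiermaier, A.~Naki\'c, On the automorphism group of a binary $q$-analog of the Fano plane, European J. Combin. 51 (2016) 443--457.

\bibitem{BKW18}
M.~Braun, M.~Kiermaier, A.~Wassermann, $q$-Analogs of designs: subspace designs, in: Network Coding and Subspace Designs, Springer, 2018, 171--211.

\bibitem{BN19}
M.~Buratti, A.~Naki\'c, Designs over finite fields by difference methods, Finite Fields Appl. 57 (2019) 128--138.

\bibitem{CMPZ17}
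B.~Csajb\'ok, G.~Marino, O.~Polverino, F.~Zullo, Maximum scattered linear sets and MRD-codes, J. Algebraic Combin. 46 (2017) 517--531.

\bibitem{Del78}
P.~Delsarte, Bilinear forms over a finite field, with applications to coding theory, J. Combin. Theory Ser. A 25 (1978) 226--241.

\bibitem{ES13}
T.~Etzion, N.~Silberstein, Codes and designs related to lifted MRD codes, IEEE Trans. Inform. Theory 59 (2013) 1004--1017.

\bibitem{Gab85}
E.~M.~Gabidulin, Theory of codes with maximum rank distance, Probl. Inf. Transm. 21 (1985) 1--12.

\bibitem{Han61}
H.~Hanani, The existence and construction of balanced incomplete block designs, Ann. Math. Statist. 32 (1961) 361--386.

\bibitem{HK16}
T.~Honold, M.~Kiermaier, On putative $q$-analogues of the Fano plane and related combinatorial structures, arXiv:1504.06688.

\bibitem{Ito98}
T.~Itoh, A new family of $2$-designs over $GF(q)$ admitting $SL_m(q^l)$, Geom. Dedicata 69 (1998) 261--286.

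\bibitem{KSS}
P.~Keevash, A.~Sah, M.~Sawhney, The existence of subspace designs, arXiv:2212.00870.

\bibitem{KKW18}
M.~Kiermaier, S.~Kurz, A.~Wassermann, The order of the automorphism group of a binary $q$-analog of the Fano plane is at most two, Des. Codes Cryptogr. 86 (2018) 239--250.

\bibitem{KK08}
R.~K\"otter, F.~R.~Kschischang, Coding for errors and erasures in random network coding, IEEE Trans. Inform. Theory 54 (2008) 3579--3591.

\bibitem{Kro17}
D.~S.~Krotov, The minimum volume of subspace trades, Discrete Math. 340 (2017) 2723--2731.

\bibitem{Kur26}
S.~Kurz, Alpha-points of a putative binary $q$-analog of the Fano plane, arXiv:2611.30333.

\bibitem{RS89}
D.~K.~Ray-Chaudhuri, N.~M.~Singhi, $q$-Analogues of $t$-designs and their existence, Linear Algebra Appl. 114/115 (1989) 57--68.

\bibitem{Suz90}
H.~Suzuki, $2$-designs over $GF(2^m)$, Graphs Combin. 6 (1990) 293--296.

\bibitem{Suz92}
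H.~Suzuki, $2$-designs over $GF(q)$, Graphs Combin. 8 (1992) 381--389.

\bibitem{Tho87}
S.~Thomas, Designs over finite fields, Geom. Dedicata 24 (1987) 237--242.

\end{thebibliography}

\end{document}
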